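\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Def.}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{mainthm}{Theorem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\ii\partial\dbar}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Id}{\mathrm{id}}
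\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Imm}{Im}

\title[Takegoshi's Vanishing Theorem beyond the Levi Rank]{Takegoshi's Vanishing Theorem\\ beyond the Rank of the Levi Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We enlarge the range of the Takegoshi--Sera vanishing theorem for Nakano semi-positive sheaves on weakly 1-complete K\"ahler spaces. The rank of the Levi form of the exhaustion function is replaced by an invariant which involves derivatives of all orders, and no Hausdorff assumption is made. There are $n$-dimensional examples in which this gives vanishing in all positive degrees, although every smooth plurisubharmonic function has Levi rank $O(\sqrt n)$. We also treat sheaves of arbitrary rank which are Nakano positive almost everywhere.
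\end{abstract}

\maketitle

\section{Introduction}

K.~Takegoshi's relative form \cite{Tak85} of the Grauert--Riemenschneider theorem \cite{GR70} rests on a vanishing theorem for weakly 1-complete K\"ahler manifolds in which all the positivity comes from the exhaustion function. M.~Sera \cite{Sera} carried it over to Nakano semi-positive coherent sheaves on singular spaces. In both works, the degrees in which the cohomology vanishes are determined by the rank of the Levi form. The purpose of this article is to show that the higher derivatives of the exhaustion function force vanishing in further degrees.

\medskip
We begin with the notation. Let $X$ be a reduced and irreducible complex space of dimension $n$ which is \emph{weakly 1-complete}, i.\,e., which carries a smooth plurisubharmonic exhaustion function $\Phi$. We write $H(\Phi)$ for the complex Hessian and put
\[\sigma(\Phi):=\max_{x\in X_\reg}\rk H(\Phi)_x.\]
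Let $\sS$ be a coherent analytic sheaf on $X$, let $L(\sS)$ be its linear space, and let $\Sing\sS$ be the analytic set where $\sS$ is not locally free. As in \cite{GR70,Sera}, $\sS$ is called \emph{Nakano semi-positive} if $L(\sS)$ has a smooth Hermitian metric whose dual is Nakano semi-positive on $X_\reg\setminus\Sing\sS$. For a proper modification $\pi$, the quotient of $\pi^*\sS$ by its torsion is denoted by $\pi^T\sS$. Taking a resolution of singularities $\pi:M\to X$ for which $\pi^T\sS$ is locally free, we set
\[\sK_X(\sS):=\pi_*(\pi^T\sS\otimes\Omega^n_M).\]
In particular, $\sK_X:=\sK_X(\cO_X)$ is the Grauert--Riemenschneider canonical sheaf. The sheaf $\sS$ has Sera's property (+) if there are a projective modification $\pi:\widetilde X\to X$ and a semi-positive invertible sheaf $\sL$ on $\widetilde X$ such that $\pi^T\sS$ is locally free and $\pi^T\sK_X\cong\sL\otimes\sK_{\widetilde X}$.

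The main theorem of \cite{Sera} concerns a K\"ahler space $X$ and a Nakano semi-positive sheaf $\sS$ subject to the following condition:
\begin{itemize}
\item[(S)] $X$ and $L(\sS)$ are normal, $\sK_X$ is locally free, and $\sS$ is torsion-free with (+).
\end{itemize}
It says that $H^q(X,\sS\otimes\sK_X)=0$ for $q>n-\sigma(\Phi)$, provided that this group and $H^{q+1}(X,\sS\otimes\sK_X)$ are Hausdorff. We replace $\sigma(\Phi)$ by the following number.

\begin{defn}\label{def:tau}
For $x\in X_\reg$ and $0\le m\le\infty$, let $G^m_x\subset T^*_xX$ be the span of the covectors
\[\sum_{j=1}^n\frac{\partial^{|\nu|+1}\Phi}{\partial\bar z^\nu\,\partial z_j}(x)\,dz_j,\qquad |\nu|\le m,\]
and let $r_m(x):=\dim G^m_x$. Let $U(\Phi)\subset X_\reg$ be the non-empty open set on which $r_1$ takes its maximum. We define $\tau(\Phi)$ as the largest integer such that $r_\infty\ge\tau(\Phi)$ almost everywhere on $U(\Phi)$.
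\end{defn}

The spaces $G^m_x$ do not depend on the holomorphic coordinates $z$. The annihilator of $G^1_x$ is $\ker\partial\Phi\cap\ker H(\Phi)=\ker H(e^\Phi)$. Thus $r_1=\rk H(e^\Phi)$, and we always have
\[\sigma(\Phi)\le\sigma(e^\Phi)\le\tau(\Phi)\le n.\]
If $\Phi$ is real analytic on $X_\reg$, then $\tau(\Phi)=\max r_\infty$, and this is the number of holomorphic coordinates on which $\Phi$ really depends near a general point (see Remark~\ref{rem:foliation}). Our main result is the following.

\begin{mainthm}\label{thm:main}
Let $X$ be an irreducible complex space of dimension $n$ which is K\"ahler on relatively compact open sets, let $\Phi$ be a smooth plurisubharmonic exhaustion function of $X$, and let $\sS$ be a Nakano semi-positive coherent sheaf on $X$. Then, for each $q>n-\tau(\Phi)$,
\[H^q(X,\sK_X(\sS))=0.\]
If, in addition, {\rm(S)} holds or $q>\dim\Sing\sS+1$, then also
\[H^q(X,\sS\otimes\sK_X)=0.\]
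\end{mainthm}

Here $\dim\varnothing=-1$. Theorem~\ref{thm:main} contains Sera's theorem, and no cohomology group is assumed to be Hausdorff. The gain in the range can be large. In Section~\ref{sec:abelian}, we use families of abelian varieties to obtain, for every even $g\ge16$, a weakly 1-complete K\"ahler manifold with
\[\sigma(\Phi)=g+1,\qquad \tau(\Phi)=n=\lfloor g^2/16\rfloor+g+1.\]
There, the range $q>\lfloor g^2/16\rfloor$ is improved to $q>0$. No other choice of the exhaustion function increases $\sigma$ in these examples. The bound $n-\tau(\Phi)$ is sharp in general (Remark~\ref{rem:sharp}). So is the bound $\dim\Sing\sS+1$, and (+) cannot be deleted from (S) (Theorem~\ref{thm:plus}).

\medskip
Positivity of the sheaf can be exploited in the same way. This gives a non-compact counterpart of the theorems on quasi-positive sheaves in \cite[Satz~2.1]{GR70} and \cite[Cor.~1.2]{Sera}.

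\begin{cor}\label{cor:quasi}
Let $X$, $\Phi$ and $\sS$ be as in Theorem~\ref{thm:main}, and assume that the metric of $\sS$ is Nakano positive almost everywhere on $U(\Phi)$. Then $H^q(X,\sK_X(\sS))=0$ for all $q>0$. If {\rm(S)} holds, the same is true for $\sS\otimes\sK_X$.
\end{cor}

Let us compare this with other vanishing theorems for degenerate curvature. On weakly 1-complete K\"ahler manifolds, K.~Takegoshi and T.~Ohsawa \cite{TO81} and, for singular metrics and direct images, X.~Meng, C.~Qing and X.~Zhou \cite[Thm.~1.10]{MQZ26} assume a lower bound for the rank of the curvature at every point. Y.~Watanabe \cite{Wat26a,Wat26b} treats strictly positive singular metrics on weakly 1-complete spaces. On compact K\"ahler manifolds, the range in J.~Cao's theorem \cite{Cao14} is given by the numerical dimension, which for a smooth semi-positive metric is the maximal rank of the curvature. In the examples of Section~\ref{sec:abelian}, Theorem~\ref{thm:main} goes past the curvature rank of every smooth semi-positive metric on the trivial line bundle.

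\medskip
Both results above follow from one criterion on manifolds. For a Nakano semi-positive vector bundle $E$, we introduce \emph{$q$-non-degenerate points} in Def.~\ref{def:nondeg}. Every point with $r_\infty>n-q$ is of this kind, and so is every point where $E$ is Nakano positive. We write $\Omega^n_E$ for the sheaf of holomorphic $n$-forms with values in $E$.

\begin{mainthm}\label{thm:bundle}
Let $M$ be a connected complex manifold of dimension $n$ which is K\"ahler on relatively compact open sets, let $\Phi$ be a smooth plurisubharmonic exhaustion function of $M$, let $E$ be a Nakano semi-positive vector bundle on $M$, and let $1\le q\le n$. Let $\theta$ be a smooth closed semi-positive $(1,1)$-form on $M$, for instance $\theta=0$, and let $U$ be the open set where $\theta+\ddbar e^\Phi$ has maximal rank. If almost every point of $U$ is $q$-non-degenerate, then
\[H^q(M,\Omega^n_E)=0.\]
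\end{mainthm}

Theorem~\ref{thm:bundle} is proven in Section~\ref{sec:bundles}. The starting point is the known fact that the Hodge star of a harmonic $(n,q)$-form is a holomorphic form $v$ which is annihilated by the curvature (see \cite{Tak95,DPS01}, and \cite{Wu21} for the foliations defined by such forms). In our setting $\partial\Phi\wedge v=0$. Since $v$ is holomorphic, this equation can be differentiated with respect to $\bar z$ as often as we like. That leads to Def.~\ref{def:tau}, which is modelled on finite non-degeneracy in CR geometry \cite{BHR96}.

Harmonic forms detect only the Hausdorff quotient of the cohomology. To reach the whole group, we study forms which are harmonic for the weight $te^\Phi$ up to an error that is exponentially small in $t$. Their growth as $t\to\infty$ defines a global plurisubharmonic function. We control it by a maximum principle which reduces everything to the set $U$. This principle is an analogue of R.~Basener's description of the Shilov boundary \cite{Bas77}; its proof compares Monge--Amp\`ere masses in degenerating K\"ahler classes, an idea which is also used in \cite{DP03,Cao14}. An iteration over $t$ then solves the $\dbar$-equation. The passage to sheaves in Section~\ref{sec:sheaves} follows \cite{GR70,Sera}.

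\medskip
One question is left open. For $\Phi$ smooth but not real analytic, we do not know whether $\tau(\Phi)$ can be replaced by $\max r_\infty$, or, more generally, whether a single $q$-non-degenerate point suffices in Theorem~\ref{thm:bundle}. It does suffice if $H^q(M,\Omega^n_E)$ is Hausdorff (Remark~\ref{rem:onepoint}).

\section{A vanishing theorem for vector bundles}\label{sec:bundles}

In this section, $M$, $\Phi$, $E$, $\theta$, $U$ and $q$ are as in Theorem~\ref{thm:bundle}. We put
\[\Psi:=e^\Phi,\qquad \alpha:=\theta+\ddbar\Psi,\qquad F:=\Lambda^{n-q}T^*M\otimes E.\]
Then $\Psi$ is a positive plurisubharmonic exhaustion function with
\begin{equation}\label{eq:gradient}
\ii\partial\Psi\wedge\dbar\Psi\le\Psi\cdot\ddbar\Psi .
\end{equation}
Fix $x_0\in U$. For $c>\Psi(x_0)$, let $M_c$ be the connected component of $\{\Psi<c\}$ which contains $x_0$. These sets are relatively compact and exhaust $M$, and $M_c\cap\{\Psi\le b\}$ is compact for every $b<c$.

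\subsection{Non-degenerate points and the a-priori-estimate}

Let $R$ be the Hermitian form on $TM\otimes E$ associated to $\ii\Theta(E)+\ddbar\Psi\otimes\Id_E$. It is semi-positive, and we abbreviate $R(\xi):=R(\xi,\xi)$. A smooth local frame $\eta_1,\dots,\eta_n$ of $(1,0)$-forms identifies $TM$ with $\Lambda^{n-1}T^*M$ by contraction with $\eta_1\wedge\dots\wedge\eta_n$. Using this identification, we set
\[Q(v):=\sum_{|I|=q-1}R(v\wedge\eta_I),\qquad v\in F.\]
Since $\sqrt R$ is a seminorm, the forms $Q$ given by two frames are locally bounded by constant multiples of each other. Hence the next definition does not depend on the frame. Derivatives $\partial^\nu_{\bar z}$ of sections of holomorphic vector bundles are taken in holomorphic trivializations.

\begin{defn}\label{def:nondeg}
A point $x\in M$ is \emph{$q$-non-degenerate} if there are smooth sections $a_1,\dots,a_l$ of $F^*$ near $x$ and a constant $C$ such that $|a_i(v)|^2\le CQ(v)$ for all $v\in F$ over a neighborhood of $x$, and such that the derivatives $\partial^\nu_{\bar z}a_i(x)$ of all orders $|\nu|\ge0$ span $F^*_x$.
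\end{defn}

\begin{lem}\label{lem:examples}
If $E$ is Nakano positive at $x$, or if $r_\infty(x)>n-q$, then $x$ is $q$-non-degenerate.
\end{lem}

\begin{proof}
In the first case, $Q$ is positive definite near $x$, and any frame of $F^*$ will do. In the second case, \eqref{eq:gradient} gives, near $x$,
\[|\partial\Phi\wedge v|^2\le C\sum_{|I|=q-1}|\partial\Phi\wedge v\wedge\eta_I|^2\le C'Q(v).\]
Let the $a_i$ be the components of $v\mapsto\partial\Phi\wedge v$ in a holomorphic frame. If $v\in F_x$ is annihilated by all $\partial^\nu_{\bar z}a_i(x)$, then $\gamma\wedge v=0$ for all $\gamma\in G^\infty_x$. A non-zero form of degree $n-q$ is divisible by at most $n-q$ independent covectors. So $v=0$.
\end{proof}

\begin{lem}\label{lem:local}
Let $x$ be $q$-non-degenerate, and let $V$ be a small neighborhood of $x$. Then there are a neighborhood $V'\subset V$ of $x$ and a constant $C$ such that every holomorphic section $h$ of $F$ on $V$ satisfies
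\[\sup_{V'}|h|^2\le C\int_VQ(h)\,dV.\]
\end{lem}

\begin{proof}
After repeating or omitting some of the $a_i$ and shrinking $V$, there are multi-indices $\nu_i$ such that the sections $\partial^{\nu_i}_{\bar z}a_i$ form a smooth frame of $F^*$ on $V$. Let $(e_i)$ be the dual frame. As $h$ is holomorphic,
\[h=\sum_i\partial^{\nu_i}_{\bar z}\big(a_i(h)\big)\,e_i.\]
Let $\kappa$ be a smooth radial function with small support and integral $1$. For $y$ near $x$, we have $h(y)=\int h(z)\kappa(z-y)\,dV(z)$ in a holomorphic trivialization. We insert the formula for $h$ and integrate by parts. This gives $|h(y)|\le C\sum_i\int_V|a_i(h)|\,dV$, and the Cauchy--Schwarz inequality completes the proof.
\end{proof}

Given $c$, choose a K\"ahler form $\omega_0$ near $\overline{M_c}$ and put $\rho:=-\log(c-\Psi)$. This function exhausts $M_c$ and satisfies $\ddbar\rho\ge\ii\partial\rho\wedge\dbar\rho$. Hence $\omega:=\omega_0+\ddbar\rho$ is a complete K\"ahler metric on $M_c$. For $E$-valued forms on $M_c$ and $t\ge0$, let
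\[(u,u')_t:=\int_{M_c}\langle u,u'\rangle_{\omega,E}\,e^{-t\Psi}dV_\omega,\qquad\|u\|_t^2:=(u,u)_t.\]
Since $\Psi$ is bounded on $M_c$, the space $L^2_{n,q}(M_c,E)$ does not depend on $t$. It contains the restriction of every smooth $(n,q)$-form on $M$, because $\omega\ge\omega_0$ (see \cite[Lem.~VIII.6.3]{Dem12}). We take $\dbar$ in the sense of distributions and denote its Hilbert space adjoint for $(\cdot,\cdot)_t$ by $\dbar^*_t$. The $\CC$-linear Hodge operator $*$ maps $E$-valued $(n,q)$-forms isometrically to sections of $F$. From now on, $Q$ is formed with $\omega$-orthonormal frames.

\begin{lem}\label{lem:apriori}
Let $t\ge1$, and let $u\in\dom\dbar\cap\dom\dbar^*_t$ be of bidegree $(n,q)$. Then $v:=*u$ satisfies
\[\int_{M_c}\big(|\dbar v|^2+Q(v)\big)e^{-t\Psi}dV_\omega\le\|\dbar u\|_t^2+\|\dbar^*_tu\|_t^2.\]
\end{lem}

\begin{proof}
By completeness, we may assume that $u$ is smooth with compact support \cite[Thm.~VIII.3.2]{Dem12}. Let $D'$ be the $(1,0)$-part of the Chern connection of the weighted metric. As $D'u=0$, the Bochner--Kodaira--Nakano identity reads
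\[\|\dbar u\|_t^2+\|\dbar^*_tu\|_t^2=\|D'^*u\|_t^2+\big([\ii\Theta(E)+t\,\ddbar\Psi,\Lambda]u,u\big)_t.\]
We have $D'^*=-*\dbar\,*$, so $|D'^*u|=|\dbar v|$. Write $u=\sum_Ju_J\,\eta_1\wedge\dots\wedge\eta_n\wedge\bar\eta_J$ with $E$-valued coefficients which are alternating in $J$, and let $(\xi_j)$ be the frame dual to $(\eta_j)$. By \cite[\S\,VII.7]{Dem12} and $t\ge1$, the curvature term is pointwise at least $\sum_{|I|=q-1}R\big(\sum_j\xi_j\otimes u_{jI}\big)$. Up to a factor of modulus one, $\sum_j\xi_j\otimes u_{jI}$ is the tensor corresponding to $v\wedge\eta_I$. So this sum equals $Q(v)$.
\end{proof}

\subsection{A maximum principle}

For a smooth closed real $(1,1)$-form $\beta$, a function $\varphi$ is called $\beta$-plurisubharmonic if its sum with each local potential of $\beta$ is plurisubharmonic. For bounded $\varphi$, the measure $\MA(\varphi):=(\beta+\ddbar\varphi)^n$ is defined by E.~Bedford and B.~A.~Taylor \cite{BT82}. We need their comparison principle in the following form: if $\varphi,\psi$ are bounded and $\beta$-plurisubharmonic on $M_c$ and $\{\varphi<\psi\}\Subset M_c$, then
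\begin{equation}\label{eq:comparison}
\int_{\{\varphi<\psi\}}\MA(\psi)\le\int_{\{\varphi<\psi\}}\MA(\varphi).
\end{equation}
Indeed, for $\delta>0$ the function $\max(\varphi,\psi-\delta)$ equals $\varphi$ outside a compact set. Stokes' theorem and the plurifine locality of $\MA$ \cite{BT87} give
$\int_{\{\varphi<\psi-\delta\}}\MA(\psi)\le\int_{\{\varphi\le\psi-\delta\}}\MA(\varphi)$, and we let $\delta\to0$.

\begin{thm}\label{thm:max}
Let $\varphi\ge0$ be a bounded $\alpha$-plurisubharmonic function on $M_c$ which vanishes almost everywhere on $U\cap M_c$. Then $\varphi=0$.
\end{thm}

\begin{proof}
Assume the contrary. Then $\varphi$ does not vanish almost everywhere. So there are $\delta>0$ and a compact set $K\subset M_c$ of positive measure with $\varphi\ge\delta$ on $K$. Fix $b<c$ with $\Psi\le b$ on $K$, and fix a closed coordinate ball $D\subset U\cap M_c$. Let $k$ be the rank of $\alpha$ on $U$. Then $k\ge1$, since otherwise $U=M$.

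For $0<s\le1$, put $\beta:=\alpha+s\omega_0$, and form $\MA$ with respect to $\beta$. For $A>1$, let $\psi=\psi_{s,A}$ be the upper semicontinuous regularization of the supremum of all $\beta$-plurisubharmonic functions on $M_c$ which are $\le0$ on $M_c$ and $\le-A$ on $K$. Then $\psi$ is $\beta$-plurisubharmonic, $\psi=-A$ almost everywhere on $K$, and
\[A\cdot\max\Big(-1,\frac{\Psi-c}{c-b}\Big)\le\psi\le0,\]
because the function on the left is a competitor. In particular, $\{\psi<-1\}\Subset M_c$. Moreover,
\begin{equation}\label{eq:balayage}
\MA(\psi)=0\quad\text{on the open set }\{\psi<0\}\setminus K.
\end{equation}
This is the usual balayage argument of \cite{BT82}. Take a ball in this set which is so small that the oscillation of a potential of $\beta$ on it is less than the infimum of $-\psi$. By Choquet's lemma, an increasing sequence of bounded competitors converges to $\psi$ almost everywhere. They remain competitors when they are replaced, on the ball, by the solutions of the homogeneous Dirichlet problem. Now \eqref{eq:balayage} follows from the continuity of $\MA$ along increasing sequences.

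We can choose $A$ such that $\psi_{s,A}<-1$ on $D$ for all $s$. Otherwise, there would be a sequence $\psi_{s_j,A_j}$ with $A_j\to\infty$ and $\sup_D\psi_{s_j,A_j}\ge-1$. These functions are non-positive and $(\alpha+\omega_0)$-plurisubharmonic on the connected manifold $M_c$, so a subsequence would converge in $L^1_\loc$. This is impossible, since their integrals over $K$ tend to $-\infty$.

Fix such an $A$. We apply \eqref{eq:comparison} to $\psi$ and the constant $-1$, and use \eqref{eq:balayage}:
\begin{equation}\label{eq:lower}
\int_K\MA(\psi)\ge\int_{\{\psi<-1\}}\MA(\psi)\ge\int_D\beta^n\ge s^{n-k}\int_D\alpha^k\wedge\omega_0^{n-k}.
\end{equation}
The last integral is positive.

For an upper bound, fix $0<\lambda<1$ with $(1-\lambda)\delta>\lambda A$, and put $\psi':=(1-\lambda)\varphi+\lambda\psi$. This function is $\beta$-plurisubharmonic and positive on $K$, and $\MA(\psi')\ge\lambda^n\MA(\psi)$. Let $\chi$ be a smooth convex increasing function with $\chi=0$ on $(-\infty,b]$ and $\chi(c)>\sup\varphi$. The set $W:=\{\chi\circ\Psi<\psi'\}$ satisfies
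\[K\subset W\Subset M_c\qquad\text{and}\qquad W\subset\{\varphi>0\}.\]
Hence $W\cap U$ has measure zero, i.\,e., $\alpha^k=0$ almost everywhere on $W$. By \eqref{eq:gradient}, $\alpha+\ddbar(\chi\circ\Psi)\le C\alpha$ on $M_c$. So \eqref{eq:comparison} yields
\[\lambda^n\int_K\MA(\psi)\le\int_W\MA(\psi')\le\int_W(C\alpha+s\omega_0)^n\le C's^{n-k+1},\]
where $\lambda$, $C$ and $C'$ do not depend on $s$. For small $s$, this contradicts \eqref{eq:lower}.
\end{proof}

\subsection{The \texorpdfstring{$\dbar$}{d-bar}-equation on sublevel sets}

In this subsection, we assume that almost every point of $U$ is $q$-non-degenerate. The key step is that forms of exponentially small energy leave every compact set.

\begin{thm}\label{thm:escape}
Let $\eps>0$, and let $u_t\in\dom\dbar^*_t$, $t=1,2,\dots$, be $\dbar$-closed forms in $L^2_{n,q}(M_c,E)$ with
\[\|u_t\|_t\le1\qquad\text{and}\qquad\|\dbar^*_tu_t\|_t^2\le e^{-\eps t}.\]
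Then $\int_K|u_t|^2e^{-t\Psi}dV_\omega\to0$ for every compact set $K\subset M_c$.
\end{thm}

\begin{proof}
Put $v_t:=*u_t$. By Lemma~\ref{lem:apriori},
\[\int_{M_c}\big(|\dbar v_t|^2+Q(v_t)\big)e^{-t\Psi}dV_\omega\le e^{-\eps t}.\]
Cover $M_c$ by coordinate balls $V\Subset M_c$ such that the coordinates and a trivialization of $F$ are defined near $\overline V$. All constants below are independent of $t$. We apply H\"ormander's theorem \cite[Thm.~4.4.2]{Hor90} on $V$, with the plurisubharmonic weight $t\Psi$, to the components of $\dbar v_t$. It gives holomorphic sections $h_{t,V}$ of $F$ on $V$ with
\begin{equation}\label{eq:close}
\int_V|v_t-h_{t,V}|^2e^{-t\Psi}dV_\omega\le Ce^{-\eps t}.
\end{equation}
Consequently,
\begin{equation}\label{eq:hbounds}
\int_V|h_{t,V}|^2e^{-t\Psi}dV_\omega\le C,\qquad\int_VQ(h_{t,V})e^{-t\Psi}dV_\omega\le Ce^{-\eps t}.
\end{equation}

We will use the following consequence of the mean value inequality and the continuity of $\Psi$. If holomorphic sections $h_t$ satisfy $\int|h_t|^2e^{-t\Psi}dV_\omega\le Ce^{-at}$ on a neighborhood of $x$, then, for every $\delta>0$,
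\begin{equation}\label{eq:mean}
|h_t|^2\le C_\delta\,e^{t(\Psi(x)+\delta-a)}
\end{equation}
on a neighborhood of $x$ which is independent of $t$.

With the Euclidean norm of the trivialization, the functions $\frac1t\log|h_{t,V}|^2$ are plurisubharmonic (we allow the constant $-\infty$). They are locally uniformly bounded above by \eqref{eq:hbounds} and \eqref{eq:mean}. Hence the upper semicontinuous regularization
\[w_V:=\Big(\limsup_{t\to\infty}\tfrac1t\log|h_{t,V}|^2\Big)^*\]
is plurisubharmonic, and $w_V\le\Psi$. It does not depend on the norm used on $F$. On the intersection of two balls $V$ and $\widetilde V$, \eqref{eq:close} shows that \eqref{eq:mean} applies to $h_{t,V}-h_{t,\widetilde V}$ with $a=\eps$. So $w_V\le\max(w_{\widetilde V},\Psi-\eps)$ there, and the same holds with $V$ and $\widetilde V$ exchanged. Therefore
\[w:=\max(w_V,\Psi-\eps)\quad\text{on }V\]
defines a plurisubharmonic function on all of $M_c$, and $\Psi-\eps\le w\le\Psi$.

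Let $x\in V$ be $q$-non-degenerate, and let $\delta>0$. We apply Lemma~\ref{lem:local} to a neighborhood of $x$ on which $\Psi\le\Psi(x)+\delta$. With the second bound in \eqref{eq:hbounds}, we obtain $|h_{t,V}|^2\le Ce^{t(\Psi(x)+\delta-\eps)}$ on a fixed neighborhood of $x$. As $\delta$ is arbitrary, $w(x)=\Psi(x)-\eps$.

Thus $\varphi:=w-\Psi+\eps$ is bounded, non-negative and zero almost everywhere on $U\cap M_c$. It is $\alpha$-plurisubharmonic, since $\alpha+\ddbar\varphi=\theta+\ddbar w$. By Theorem~\ref{thm:max}, $\varphi=0$. So $w_V\le\Psi-\eps$ for every $V$. Hartogs' lemma now shows that $|h_{t,V}|^2e^{-t\Psi}\le e^{-\eps t/2}$ on any given compact subset of $V$ if $t$ is large. Together with \eqref{eq:close}, this proves the theorem.
\end{proof}

\begin{thm}\label{thm:solve}
Let $\Psi(x_0)<a<c$, and let $f\in L^2_{n,q}(M_c,E)$ be $\dbar$-closed. Then $f=\dbar g$ on $M_a$ for a square integrable form $g$ on $M_a$.
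\end{thm}

\begin{proof}
Choose $b$ and $\eps>0$ with $a+\eps<b<c$, and put $K:=M_c\cap\{\Psi\le b\}$. Starting from $f_0:=f$, we define closed forms $f_t$ on $M_c$ for $t=1,2,\dots$ as follows. Let $g_t\in\dom\dbar$ minimize
\[g\mapsto\|f_{t-1}-\dbar g\|_t^2+e^{-\eps t}\|g\|_t^2,\]
and set $f_t:=f_{t-1}-\dbar g_t$. The minimum exists because the graph of $\dbar$ is closed. It is characterized by $(f_t,\dbar g)_t=e^{-\eps t}(g_t,g)_t$ for all $g\in\dom\dbar$, that is,
\[f_t\in\dom\dbar^*_t\qquad\text{and}\qquad\dbar^*_tf_t=e^{-\eps t}g_t.\]
Let $m_t:=\|f_t\|_t$. Comparing with $g=0$ and using $\Psi>0$, we get
\begin{equation}\label{eq:energy}
(f_{t-1},f_t)_t=m_t^2+e^{-\eps t}\|g_t\|_t^2\le\|f_{t-1}\|_t^2\le m_{t-1}^2.
\end{equation}
If some $m_t$ is zero, then $f=\dbar(g_1+\dots+g_t)$. Otherwise, \eqref{eq:energy} shows that the forms $u_t:=f_t/m_{t-1}$ satisfy the assumptions of Theorem~\ref{thm:escape}. So
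\[\delta_t:=\Big(\int_K|u_t|^2e^{-t\Psi}dV_\omega\Big)^{1/2}\longrightarrow0.\]
Outside $K$, we have $e^{-t\Psi}\le e^{-b}e^{-(t-1)\Psi}$. We split the integral $(f_{t-1},f_t)_t$ into the parts over $K$ and over $M_c\setminus K$, and obtain
\[m_t^2\le(f_{t-1},f_t)_t\le\delta_t\,m_{t-1}^2+e^{-b/2}\,m_{t-1}m_t.\]
Hence $\limsup m_t/m_{t-1}\le e^{-b/2}$, and so $m_t\le e^{-bt/2+o(t)}$. Since $\Psi<a$ on $M_a$, \eqref{eq:energy} gives the following bounds for the unweighted norms:
\[\|f_t\|_{L^2(M_a)}\le e^{(a-b)t/2+o(t)},\qquad\|g_t\|_{L^2(M_a)}\le e^{(a+\eps-b)t/2+o(t)}.\]
Both decay exponentially. Thus $g:=\sum_tg_t$ converges in $L^2(M_a)$, and $\dbar g=f$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bundle}}

It remains to glue the solutions on the sublevel sets. The standard approximation argument with weights works here without strict positivity.

\begin{lem}\label{lem:runge}
Let $\Psi(x_0)<a<a'<c$. Every $\dbar$-closed $E$-valued $(n,q-1)$-form $h$ of class $L^2_\loc$ on $M_{a'}$ is a limit in $L^2(M_a)$ of $\dbar$-closed forms in $L^2_{n,q-1}(M_c,E)$.
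\end{lem}

\begin{proof}
Choose $a<b<b'<a'$ and a smooth function $\chi$ with $\chi=1$ on $(-\infty,b]$ and $\chi=0$ on $[b',\infty)$. The form $\chi(\Psi)h$ has compact support in $M_{a'}$, and we extend it by zero to $M_c$. Put $f:=\dbar(\chi(\Psi)h)=\chi'(\Psi)\,\dbar\Psi\wedge h$. For an $(n,q)$-form $u$, written as in the proof of Lemma~\ref{lem:apriori}, \eqref{eq:gradient} gives
\[\big|(\dbar\Psi\wedge\cdot\,)^*u\big|^2=\sum_{|I|=q-1}\Big|\sum_j\partial\Psi(\xi_j)\,u_{jI}\Big|^2\le c\,Q(*u).\]
As $\Psi\ge b$ on the support of $\chi'(\Psi)$, Lemma~\ref{lem:apriori} implies
\[|(f,u)_t|^2\le Ce^{-bt}\big(\|\dbar u\|_t^2+\|\dbar^*_tu\|_t^2\big)\qquad\text{for }u\in\dom\dbar\cap\dom\dbar^*_t,\]
with $C$ independent of $t\ge1$. Since $f$ is closed, the Hahn--Banach theorem yields $g_t$ with $\dbar g_t=f$ and $\|g_t\|_t^2\le Ce^{-bt}$ (see \cite[\S\,VIII.4]{Dem12}). The forms $\chi(\Psi)h-g_t$ are closed on $M_c$. On $M_a$ they equal $h-g_t$, and $\|g_t\|^2_{L^2(M_a)}\le Ce^{(a-b)t}\to0$.
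\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bundle}]
Let $f$ be a smooth $\dbar$-closed $E$-valued $(n,q)$-form on $M$, and let $\Psi(x_0)<c_0<c_1<\dots$ tend to infinity. Theorem~\ref{thm:solve} gives solutions $g_j$ of $\dbar g_j=f$ of class $L^2_\loc$ on $M_{c_j}$. The difference $g_{j+1}-g_j$ is closed on $M_{c_j}$. By Lemma~\ref{lem:runge}, we can correct $g_2,g_3,\dots$ successively by closed forms such that
\[\|g_{j+1}-g_j\|_{L^2(M_{c_{j-1}})}\le2^{-j}\qquad\text{for }j\ge1,\]
where the norms refer to a fixed Hermitian metric on $M$. Then $(g_j)$ converges in $L^2_\loc$ to a solution of $\dbar g=f$ on $M$. The smooth and the $L^2_\loc$ Dolbeault complexes are both fine resolutions of $\Omega^n_E$. Hence the class of $f$ in $H^q(M,\Omega^n_E)$ is zero.
\end{proof}

For $\theta=0$, we have $U=U(\Phi)$. So Lemma~\ref{lem:examples} gives:

\begin{cor}\label{cor:manifold}
We have $H^q(M,\Omega^n_E)=0$ for all $q>n-\tau(\Phi)$. If $E$ is Nakano positive almost everywhere on $U(\Phi)$, this holds for all $q>0$.
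\end{cor}

\begin{rem}\label{rem:onepoint}
Assume only that there is one $q$-non-degenerate point, and let $M_c$ contain it. If $u$ is an $(n,q)$-form with $\dbar u=0$ and $\dbar^*_1u=0$, then $v=*u$ is holomorphic with $Q(v)=0$ by Lemma~\ref{lem:apriori}. Lemma~\ref{lem:local} and the identity theorem give $v=0$. Hence every smooth closed $(n,q)$-form $f$ on $M$ is an $L^2$-limit of exact forms on each large $M_c$, and $\int f\wedge\xi=0$ for all closed $E^*$-valued test forms $\xi$ of bidegree $(0,n-q)$. Every closed current with compact support is cohomologous, with compact support, to such a form. By the Hahn--Banach theorem, $f$ lies in the closure of the smooth exact forms. So $H^q(M,\Omega^n_E)$ vanishes if it is Hausdorff. This applies to all $q>n-\max r_\infty$.
\end{rem}

\begin{rem}\label{rem:foliation}
On the open set where $r_\infty$ takes its maximum $r$, the spaces $G^\infty_x$ form a smooth subbundle of $T^*M$. Its smooth sections are stable under the operators $\partial/\partial\bar z_j$, so it is a holomorphic subbundle. A holomorphic vector field $\xi$ annihilates $G^\infty$ if and only if $\xi\Phi=0$, and such fields are closed under brackets. By the Frobenius theorem, $\Phi$ is there locally a function of $r$ holomorphic coordinates and their conjugates, and of no smaller number. If $\Phi$ is real analytic, then $r_\infty=r$ outside a proper real analytic subset, so $\tau(\Phi)=r$. In this case, Corollary~\ref{cor:manifold} says that $H^q(M,\Omega^n_E)\neq0$ is possible only if, on a dense open set, $\Phi$ is constant along a \emph{holomorphic} foliation of dimension at least $q$.
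\end{rem}

\section{Vanishing theorems for coherent sheaves}\label{sec:sheaves}

Let $X$, $\Phi$ and $\sS$ be as in Theorem~\ref{thm:main}. By H.~Rossi \cite[Thm.~3.5]{Ros68} and H.~Hironaka \cite{Hir77}, there is a resolution $\pi:M\to X$ with locally free $\pi^T\sS$ which is, over each relatively compact open set, a composition of projective modifications. Such an $M$ is K\"ahler on relatively compact open sets \cite[Lem.~4.4]{Fuj78}. The sheaf $\sK_X(\sS)$ does not depend on $\pi$. Indeed, two resolutions are dominated by a third, and $\mu_*(\mu^*\sE\otimes\Omega^n)\cong\sE\otimes\Omega^n$ for every modification $\mu$ of manifolds and every locally free $\sE$.

A smooth Hermitian metric on $L(\sS)$ is, by definition, locally induced by one on a trivial bundle into which $L(\sS)$ is embedded. It therefore induces a smooth metric on the vector bundle $L(\pi^T\sS)\subset\pi^*L(\sS)$. The dual metric on $\pi^T\sS$ is Nakano semi-positive on a dense open set, and hence on $M$ (cf.\ \cite[Sect.~3]{Sera}).

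\begin{lem}\label{lem:descent}
Let $\pi:M\to X$ be a resolution of singularities such that $M$ is K\"ahler on relatively compact open sets, and let $E$ be a Nakano semi-positive vector bundle on $M$. Then $H^q(X,\pi_*\Omega^n_E)=0$ for all $q>n-\tau(\Phi)$. If $E$ is Nakano positive almost everywhere on $\pi^{-1}(U(\Phi))$, this holds for all $q>0$.
\end{lem}

\begin{proof}
Let $V\Subset X$ be a Stein open set, with a smooth strictly plurisubharmonic exhaustion function. The pull-back of this function has $\sigma=n$ on each component of $\pi^{-1}(V)$. So Corollary~\ref{cor:manifold} gives $H^j(\pi^{-1}(V),\Omega^n_E)=0$ for $j>0$. Thus the higher direct images of $\Omega^n_E$ vanish, and the Leray spectral sequence shows that
\[H^q(X,\pi_*\Omega^n_E)\cong H^q(M,\Omega^n_E).\]
The manifold $M$ is connected, and $\Phi\circ\pi$ is a smooth plurisubharmonic exhaustion function of it. Since $\pi$ is biholomorphic outside thin analytic sets and $r_1$ takes its maximum on an open set, $U(\Phi\circ\pi)$ and $\pi^{-1}(U(\Phi))$ agree up to a set of measure zero. In particular, $\tau(\Phi\circ\pi)=\tau(\Phi)$. Now we apply Corollary~\ref{cor:manifold} to $M$.
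\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:quasi}]
The assertions on $\sK_X(\sS)$ follow from Lemma~\ref{lem:descent}, applied to the vector bundle given by $\pi^T\sS$.

Assume (S). Let $\pi:\widetilde X\to X$ and $\sL$ be given by (+), and put $\sE:=\pi^T\sS\otimes\sL$. J.~Ruppenthal and M.~Sera \cite{RS17} proved that a torsion-free sheaf with normal linear space is isomorphic to the direct image of its torsion-free preimage under a proper modification. As in \cite[Sect.~3.1]{Sera}, this gives
\[\sS\otimes\sK_X\cong\pi_*(\pi^T\sS\otimes\pi^*\sK_X)\cong\pi_*(\sE\otimes\sK_{\widetilde X}).\]
Let $\mu:M\to\widetilde X$ be a resolution which is projective over relatively compact open sets. By the projection formula,
\[\sS\otimes\sK_X\cong(\pi\circ\mu)_*(\mu^*\sE\otimes\Omega^n_M).\]
The locally free sheaf $\mu^*\sE$ is Nakano semi-positive. Outside a thin analytic set, it is Nakano positive wherever $\sS$ is. So Lemma~\ref{lem:descent} gives the assertions under (S).

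Finally, let $\sS$ be arbitrary, let $s:=\dim\Sing\sS$, and let $q>\max\{n-\tau(\Phi),s+1\}$. By the projection formula, the natural morphism $\iota:\sS\otimes\sK_X\to\sK_X(\sS)$ is an isomorphism outside $\Sing\sS$. Its kernel and cokernel are coherent with support of dimension at most $s$, so they have no cohomology in degrees greater than $s$ (see \cite[\S\,IX.4]{Dem12}). The long exact sequences yield
\[H^q(X,\sS\otimes\sK_X)\cong H^q(X,\operatorname{im}\iota)\cong H^q(X,\sK_X(\sS))=0.\qedhere\]
\end{proof}

\section{Families of abelian varieties}\label{sec:abelian}

In this section, we show that $\tau$ can be much larger than $\sigma$. We first check that such a gap cannot be closed by changing the exhaustion function.

\begin{lem}\label{lem:rank}
Let $(M,\omega)$ be a connected K\"ahler manifold with a smooth plurisubharmonic exhaustion function $\Phi$. Then $\sigma(\psi)\le\sigma(e^\Phi)$ for every smooth plurisubharmonic function $\psi$ on $M$.
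\end{lem}

\begin{proof}
Let $\Psi:=e^\Phi$, $\alpha:=\ddbar\Psi$ and $k:=\sigma(\Psi)$. We may assume $k<n=\dim M$. We show by induction on $j$ that the closed positive forms $T_j:=(\ddbar\psi)^j\wedge\alpha^{k+1-j}$ vanish for $0\le j\le k+1$. This is clear for $j=0$. Let $j\ge1$, and let $\chi\ge0$ be a test function on the real line. By Stokes' theorem,
\[\int_M\chi(\Psi)\,T_j\wedge\omega^{n-k-1}=\int_M\psi\;\ddbar\chi(\Psi)\wedge(\ddbar\psi)^{j-1}\wedge\alpha^{k+1-j}\wedge\omega^{n-k-1}.\]
By \eqref{eq:gradient}, $\pm\ddbar\chi(\Psi)\le C\alpha$. So $T_{j-1}=0$ implies that the right-hand side is zero, and hence $T_j=0$. The case $j=k+1$ is the claim.
\end{proof}

Let $C$ be a connected projective manifold of dimension $d$, and let $Y\to C$ be a projective family of principally polarized abelian varieties of dimension $g$ whose moduli map is generically finite. For even $g\ge16$, such families exist with $d=\lfloor g^2/16\rfloor$. Indeed, the moduli space $\mathcal A_g$ contains a compact subvariety of this dimension \cite[Thm.~B]{GMST}. We lift it to the fine moduli space of level $3$, resolve its singularities, and pull back the universal family.

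Over a small open set $V\subset C$, the manifold $Y$ is the quotient of $V\times\CC^g$ by the lattices $\ZZ^g+Z(s)\ZZ^g$, where $Z$ is a holomorphic map to the Siegel upper half space. For $(s,z)\in V\times\CC^g$, put
\[\varphi(s,z):=4\pi\,(\Imm z)^T(\Imm Z(s))^{-1}(\Imm z).\]
The factor of automorphy of Jacobi forms of weight $0$ and index $1$ defines a holomorphic line bundle $L$ on $Y$, and the weights $e^{-\varphi}$ define its classical invariant metric (see \cite{Zie89}). Let $M$ be the total space of $L^*$, with local fiber coordinate $\zeta$, and let
\[\Phi:=|\zeta|^2e^{\varphi}\]
be the square of the norm. Then $M$ is quasi-projective, hence K\"ahler, of dimension $n=d+g+1$, and $\Phi$ is a real analytic exhaustion function.

\begin{thm}\label{thm:abelian}
The function $\Phi$ is plurisubharmonic with $\sigma(\Phi)=g+1$ and $\tau(\Phi)=n$. Every smooth plurisubharmonic function on $M$ has Levi rank at most $g+1$. For every Nakano semi-positive vector bundle $E$ on $M$ and every $q>0$, we have $H^q(M,\Omega^n_E)=0$.
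\end{thm}

\begin{proof}
Let $W:=\Imm Z$ and $b:=W^{-1}\Imm z$, and let $\eta:=dz-dZ\,b$, a column of $g$ independent $(1,0)$-forms. Differentiation gives
\[\partial\varphi=-2\pi\ii\,(2b^Tdz-b^TdZ\,b),\qquad\dbar b=\tfrac\ii2W^{-1}\bar\eta,\qquad\ddbar\varphi=2\pi\ii\,\eta^T\wedge W^{-1}\bar\eta.\]
So $\ddbar\varphi$ is semi-positive of rank $g$. On $\{\zeta\ne0\}$, put $\gamma:=\partial\Phi/\Phi=d\zeta/\zeta+\partial\varphi$. Then
\[\ddbar\Phi=\Phi\cdot(\ddbar\varphi+\ii\gamma\wedge\bar\gamma).\]
Hence $\Phi$ is plurisubharmonic, and $\sigma(\Phi)=\sigma(e^\Phi)=g+1$.

By the Leibniz rule, $G^\infty$ contains $\gamma$ and all its antiholomorphic derivatives. In the frame $ds,dz,d\zeta$, the coefficients of $\gamma$ are polynomials in $b$ of degree at most two with holomorphic coefficients. The matrix $\partial b/\partial\bar z=\frac\ii2W^{-1}$ is invertible and independent of $z$. Therefore the first derivatives of $\gamma$ with respect to $\bar z$ span the same space as the $\eta_j$, and the second derivatives span the same space as the $dZ_{jk}$. On the dense open set where $s\mapsto Z(s)$ is an immersion, the forms $dZ_{jk}$, $\eta_j$ and $\gamma$ span the cotangent space of $M$. As $\Phi$ is real analytic, $\tau(\Phi)=n$. The remaining assertions follow from Lemma~\ref{lem:rank} and Corollary~\ref{cor:manifold}.
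\end{proof}

\begin{rem}\label{rem:sharp}
Let $T$ be a compact complex torus of dimension $e$. On $X:=\CC^r\times T$ with $\Phi=|z|^2$, we have $\dim X-\tau(\Phi)=e$ and $H^e(X,\sK_X)\neq0$. So the range in Theorem~\ref{thm:main} cannot be enlarged for any values of the dimension and of $\tau$.

The bound is also attained with $\sigma<\tau$. Let $X:=M\times T$ with $M$ and $\Phi$ as in Theorem~\ref{thm:abelian}, so that again $\dim X-\tau(\Phi)=e$. Let $E$ be the pull-back of a sufficiently ample line bundle on $Y$. Then $\Omega^n_E$ has a non-zero section on $M$. Its product with a generator of $H^e(T,\Omega^e_T)$ is a class in $H^e(X,\cO(E)\otimes\sK_X)$ whose restriction to a general fiber $\{x\}\times T$ is non-zero.
\end{rem}

\section{Sheaves without the property (+)}\label{sec:plus}

We finally show that Theorem~\ref{thm:main} does not hold for $\sS\otimes\sK_X$ without an additional assumption, even on manifolds.

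\begin{thm}\label{thm:plus}
Let $0\le s\le n-3$, and let $X$ be the blow-up of $\CC^n$ at the origin, with $\Phi=|z|^2$, so that $\sigma(\Phi)=\tau(\Phi)=n$. There is a Nakano semi-positive torsion-free sheaf $\sS$ of rank $1$ on $X$ such that $L(\sS)$ is normal, $\dim\Sing\sS=s$ and
\[H^{s+1}(X,\sS\otimes\sK_X)\ne0.\]
\end{thm}

\begin{proof}
Let $D\cong\CP^{n-1}$ be the exceptional divisor, and let $\cO_X(1)$ be the pull-back of the hyperplane bundle under the projection $X\to\CP^{n-1}$. Then $\sK_X\cong\cO_X(1-n)$. Let $P\subset D$ be a linear subspace of dimension $s$, with ideal sheaf $\sJ\subset\cO_X$, and put
\[\sS:=\sJ\otimes\cO_X(1).\]
This sheaf is torsion-free, and $\Sing\sS=P$. It is generated by finitely many global sections: the linear forms which vanish on $P$, and the products of all linear forms with the functions $z_1,\dots,z_n$, which generate the ideal of $D$. These sections embed $L(\sS)$ into a trivial bundle. The flat metric of the latter induces a semi-negative metric on the line bundle $L(\sS)|_{X\setminus P}$. So $\sS$ is Nakano semi-positive.

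In local coordinates with $P=\{x_1=\dots=x_{n-s}=0\}$, the Koszul relations show that $L(\sS)$ is defined by the equations $x_iw_j=x_jw_i$ for $i,j\le n-s$. Locally, it is thus the product of $\CC^s$ with the affine cone over the Segre embedding of $\CP^1\times\CP^{n-s-1}$. This cone is normal.

Now consider the exact sequence
\[0\to\sS\otimes\sK_X\to\cO_X(2-n)\to\cO_P(2-n)\to0.\]
The restriction $H^s(X,\cO_X(2-n))\to H^s(P,\cO_P(2-n))$ factors through $H^s(D,\cO_D(2-n))$, which is zero because $-n<2-n<0$. Hence $H^s(P,\cO_P(2-n))$ injects into $H^{s+1}(X,\sS\otimes\sK_X)$. The former group is non-zero, since $2-n\le-s-1$.
\end{proof}

Here $X$ is holomorphically convex, so all its coherent cohomology groups are Hausdorff. Thus every assumption of Sera's theorem other than (+) is satisfied.

\end{document}
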